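\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Sf}{\mathbf{S5}}
\newcommand{\Lin}{\mathbf{K4.3}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\Hh}{\mathfrak{H}}
\newcommand{\D}{\Diamond}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\Tp}{\mathit{Tp}}
\newcommand{\nm}{\mathsf{name}}
\newcommand{\tg}{\mathsf{tag}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\seq}{\mathit{seq}}
\newcommand{\bnd}{\mathit{bnd}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\Walk}{\mathit{Walk}}

\title{Iterated Products of Modal Logics Are Not Associative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
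\maketitle

\begin{abstract}
We answer the open question whether the product of Kripke complete modal logics
is associative. It is not, even for three standard unimodal logics:
$(\Lin\times\Sf)\times\Sf$ differs from $\Lin\times(\Sf\times\Sf)$, and the same
happens with three copies of $\Lin$. With four factors, associativity fails for
all Kripke complete logics between $\K$ and $\Sf$, and the brackets can even
change the degree of unsolvability. If $L$ is one of $\K$, $\mathbf{T}$,
$\mathbf{K4}$, $\mathbf{S4}$ and $\Sf$, then $(L\times L)\times(L\times L)$ is
recursively enumerable, while $((L\times L)\times L)\times L$ is $\Pi^1_1$-hard.
The lower bound comes from Diophantine equations. Finally, we show that
multiplying an $n$-dimensional product by $L$ always gives the
$(n+1)$-dimensional product exactly when all frames for $L$ are image-finite.
\end{abstract}

\section{Introduction}

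Together with fusions, products are among the best studied combinations of modal
logics~\cite{Segerberg,Shehtman,GS,GKWZ,Kurucz07}. The product $L_1\times L_2$ of
two Kripke complete logics is the logic of all grids $\F_1\times\F_2$ in which
$\F_i$ is a frame for $L_i$. On frames, the operation is associative up to
isomorphism. On logics this is far from clear, because $L_1\times L_2$ has many
frames that are not grids, and all of them enter the definition of
$(L_1\times L_2)\times L_3$. Higher-dimensional products
$L_1\times\dots\times L_n$ are therefore defined directly, by $n$-dimensional
grids, and the question whether the binary operation is associative has been
left open~\cite{Kurucz07,GSS}. Positive results are known when tabular factors
are involved~\cite{GSS}. For three Horn axiomatisable unimodal factors, a
positive answer follows from a representation theorem of Gabbay and
Shehtman~\cite{GS}. We know of no earlier counterexample.

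In this paper we give a negative answer and measure how far apart two
bracketings can be. Our starting point is the work of Kontchakov, Shkatov and
Wolter~\cite{KSW} on a different combination, the fusion of one-variable modal
logics with equality. They show that such fusions need not be recursively
enumerable, using two ingredients. Elements of the shared domain act as
\emph{names} for worlds, and one of the frame classes is used only to guarantee
that certain sets are \emph{finite}. This is enough to encode Diophantine
equations. We let the last factor of a product play the role of the domain.
Names alone already give a counterexample with three factors:

\begin{mtheorem}[Three Factors]\label{thm:1}
$(\Lin\times L_2)\times L_3\ne\Lin\times(L_2\times L_3)$ for all Kripke complete
logics $L_2,L_3\subseteq\Sf$.
\end{mtheorem}

The proof constructs a frame that cannot be told apart from grids by finitely
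many propositional variables, but can once each of its points has a name. This
does not work for three copies of $\K$ or $\Sf$, whose product is associative.
With four copies, the second ingredient becomes available as well:

\begin{mtheorem}[Four Factors]\label{thm:2}
For all Kripke complete logics $L_1,\dots,L_4\subseteq\Sf$, the logic
$((L_1\times L_2)\times L_3)\times L_4$ is $\Pi^1_1$-hard and differs from
$(L_1\times L_2)\times(L_3\times L_4)$. The latter is recursively enumerable if
each $L_i$ is one of $\K$, $\mathbf{T}$, $\mathbf{K4}$, $\mathbf{S4}$ and $\Sf$.
\end{mtheorem}

Here no factor needs to impose finiteness. We obtain it from the mere fact that a
frame validates $\K\times\K\times\K$. This forces a certain graph on the names to
have infinite chromatic number, and hence to contain finite odd cycles, whose
lengths bound the solutions of an equation. The connection between chromatic
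number and representability, the use of Ramsey's theorem and Erd\H{o}s graphs,
and the frames of Definition~\ref{def:frame} go back to work of Hirsch and
Hodkinson in algebraic logic~\cite{HH02,HH09}. Similar frames have been used to
study axiomatisations of $n$-dimensional products~\cite{Kurucz10,BH}. What we add
is that one more factor can describe the first-order theory of the graph.

Both proofs need infinitely many names, and this requirement is exact. Call a
frame \emph{image-finite} if each of its points has finitely many successors.

\begin{mtheorem}[Last Factor]\label{thm:3}
A Kripke complete logic $L$ satisfies
$(L_1\times\dots\times L_n)\times L=L_1\times\dots\times L_n\times L$ for all
Kripke complete $L_1,\dots,L_n$ iff all frames for $L$ are image-finite.
\end{mtheorem}

\section{Preliminaries}\label{sec:prelim}

Formulas of the $n$-modal language are built from propositional variables using
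the Booleans and $\D_1,\dots,\D_n$, with duals $\Box_1,\dots,\Box_n$. An
\emph{$n$-frame} is a non-empty set with $n$ binary relations. It is a
\emph{frame for} a logic if it validates all formulas of the logic. The letters
$L,L_1,L_2,\dots$ denote Kripke complete normal unimodal logics. The frames for
$\Lin$ are the transitive frames that are \emph{weakly connected}: if $wRu$ and
$wRv$, then $u=v$, $uRv$ or $vRu$. Note that $\Lin\subseteq\Sf$. We write $\nabla$
for the universal relation on a set. Every $L\subseteq\Sf$ has the frame
$(\omega,\nabla)$, which is not image-finite.

The \emph{product} of an $m$-frame $\F=(W,R_1,\dots,R_m)$ and an $n$-frame
$\G=(V,S_1,\dots,S_n)$ is the $(m+n)$-frame $\F\times\G$ on $W\times V$. Its
$i$th relation, for $i\le m$, applies $R_i$ to the first coordinate and fixes the
second. Its $(m+j)$th relation applies $S_j$ to the second coordinate and fixes
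the first. For Kripke complete logics $M$ and $M'$, of any modal signatures,
$M\times M'$ is the set of formulas valid in $\F\times\G$ for all frames $\F$ for
$M$ and $\G$ for $M'$. It is again Kripke complete, so the operation can be
iterated.

An \emph{$n$-dimensional grid} is a product of $n$ unimodal frames. Without
brackets, $L_1\times\dots\times L_n$ denotes the logic of all grids
$\F_1\times\dots\times\F_n$ with $\F_i$ a frame for $L_i$, and $L^n$ is the case
of equal factors. Thus $\K^n$ is the logic of all $n$-dimensional grids. Products
are monotone in each factor, and every bracketing of $L_1,\dots,L_n$ is included
in $L_1\times\dots\times L_n$.

Given a model and a formula $\varphi$, the \emph{type} $\tp(x)$ of a point $x$ is
the set of subformulas of $\varphi$ true at $x$. There are finitely many types.

We use the following theorem of Gabbay and Shehtman~\cite{GS}; see
also~\cite[Section~5.1]{GKWZ}. Let $L_1$ and $L_2$ be among $\K$, $\mathbf{T}$,
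$\mathbf{K4}$, $\mathbf{S4}$ and $\Sf$. Let $(W,R_1,R_2)$ be countable and rooted,
and suppose that $(W,R_i)$ is a frame for $L_i$, that $R_1$ and $R_2$ commute, and
that they have the Church--Rosser property. Then $(W,R_1,R_2)$ is a p-morphic
image of some $\F_1\times\F_2$ with $\F_i$ a frame for $L_i$. The last three
hypotheses are first-order and hold in every frame for $L_1\times L_2$. This has
a routine consequence.

\begin{lemma}\label{lem:horn}
If $L_1,\dots,L_4$ are among $\K$, $\mathbf{T}$, $\mathbf{K4}$, $\mathbf{S4}$ and
$\Sf$, then
\begin{gather*}
(L_1\times L_2)\times L_3\ =\ L_1\times(L_2\times L_3)\ =\ L_1\times L_2\times L_3,\\
(L_1\times L_2)\times(L_3\times L_4)\ =\ L_1\times L_2\times L_3\times L_4,
\end{gather*}
and these logics are recursively enumerable.
\end{lemma}

\begin{proof}
Suppose $\varphi$ is satisfied in $\Hh\times\Hh'$, where $\Hh$ is a frame for
$L_1\times L_2$ and $\Hh'$ for $L_3\times L_4$. View the model as a two-sorted
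first-order structure with a binary relation for each variable of $\varphi$. Pass
to a countable elementary substructure containing a point that satisfies
$\varphi$, and then to the subframes generated by the two coordinates of this
point. Both are p-morphic images of suitable grids. A product of p-morphisms is a
p-morphism, so $\varphi$ is satisfied in a grid of frames for $L_1,\dots,L_4$.
The argument for three factors is the same. The frames for each $L_i$ are defined
by a first-order sentence, so the standard translation reduces validity in grids
to first-order validity.
\end{proof}

\section{Products with a Linear Factor}\label{sec:linear}

We obtain Theorem~\ref{thm:1} from the following explicit statement.

\begin{theorem}\label{thm:linear}
Let $L_2\subseteq\Sf$, let $L_3$ have a frame that is not image-finite, and let
\[
\varphi\ =\ \D_2(\D_1p\land\neg\D_1\D_1p)\ \land\
\Box_1\D_3(q\land\Box_1\neg q)\ \land\ \Box_3(\D_1q\to\D_1\D_1q).
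\]
Then $\neg\varphi$ belongs to $\Lin\times(L_2\times L_3)$ but not to
$(\Lin\times L_2)\times L_3$.
\end{theorem}

Think of the first coordinate as time. The first conjunct says that the present
has an immediate successor. The second gives every later moment a name that is
never used again, a familiar device in one-variable modal logic~\cite{HK,KSW}.
The third uses these names to deny that there is an immediate successor.

\begin{lemma}\label{lem:unsat}
If $(W,R)$ is a frame for $\Lin$ and $\Hh=(H,S_2,S_3)$ is any $2$-frame, then
$\varphi$ is not satisfiable in $(W,R)\times\Hh$.
\end{lemma}

\begin{proof}
Suppose $\varphi$ holds at $(w,h)$. By the first conjunct, there is $w'$ with
$wRw'$ such that no $u$ satisfies $wRuRw'$. By the second, there is $h'$ with
$hS_3h'$ such that $q\land\Box_1\neg q$ holds at $(w',h')$. Then $\D_1q$ holds at
$(w,h')$, so the third conjunct gives $u,u'$ with $wRuRu'$ and $q$ true at
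$(u',h')$. Both $u'$ and $w'$ are successors of $w$, and $w'Ru'$ is impossible.
Hence $u'=w'$ or $u'Rw'$. In either case $wRuRw'$, a contradiction.
\end{proof}

We now need a frame for $\Lin\times\Sf$ in which different rows disagree about
the existence of an immediate successor. Let $O$ be the strict linear order
\[
\dots<b_2<b_1<b_0<\dots<-1<0<1<\dots,
\]
in which the points $b_i$ precede all integers. Every point of $O$ has an
immediate predecessor, but $b_0$ has no immediate successor. Let $U$ consist of
$O$ and a new point $\hat a$ for each $a\in O$. Define $R$ on $U$ by
\[
R(a)=\{b\in O\mid b>a\}\qquad\text{and}\qquad R(\hat a)=\{\hat a,a\}\cup R(a),
\]
and put $\F=(U,R,\nabla)$.

\begin{lemma}\label{lem:linframe}
$\F$ is a frame for $\Lin\times\Sf$.
\end{lemma}

\begin{proof}
Fix a model on $\F$ and a formula $\psi$ satisfied in it, and take types with
respect to $\psi$. Let $W$ be $\omega\times\omega$ ordered lexicographically, and
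call $\{m\}\times\omega$ the $m$th \emph{block}. A \emph{run} is a map
$\rho\colon W\to U$ such that, for all $w\in W$,
\begin{equation}\label{eq:run}
\{\tp(\rho(w'))\mid w'>w\}\ =\ \{\tp(y)\mid y\in R(\rho(w))\}.
\end{equation}
We show that, for all $x\in U$ and $w\in W$, some run has $\rho(w)=x$.

Choose an integer $l$ such that each type of an integer occurs above $l$. Choose
an integer $k$ such that each type of an integer $\ge k$ occurs at arbitrarily
large integers. For $a\in O$ and $m\in\omega$, define $\rho_{a,m}$ as follows. On
the blocks before the $m$th it is constantly $\hat a$.
\begin{itemize}
\item If $a$ is an integer, the $m$th block carries $a,a+1,a+2,\dots$, and each
later block carries $k,k+1,k+2,\dots$
\item If $a=b_i$, the $m$th block carries $b_i,b_{i-1},\dots,b_0,l,l,l,\dots$ The
next block carries $l+1,l+2,\dots$, and each later block carries $k,k+1,\dots$
\end{itemize}
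In a block of consecutive integers, \eqref{eq:run} holds because, by the choice
of $k$, later blocks contribute no further types. At the repeated occurrences of
$l$, both sides of~\eqref{eq:run} are the set of all types of integers, by the
choice of $l$. The cases of $b_0,\dots,b_i$ and $\hat a$ follow from this and the
definition of $R$. So $\rho_{a,m}$ is a run. If $a'$ is the $n$th predecessor of
$a$ in $O$, then $\rho_{a',m}(m,n)=a$. Also $\rho_{a,m+1}(m,n)=\hat a$.

Let $\mathcal{R}$ be the set of all runs. In the grid
$(W,<)\times(\mathcal{R},\nabla)$, make a variable true at $(w,\rho)$ iff it is
true at $\rho(w)$. By induction, the same equivalence holds for all subformulas
of $\psi$. The case of $\D_1$ is~\eqref{eq:run}, and the case of $\D_2$ holds
because $\{\rho(w)\mid\rho\in\mathcal{R}\}=U$. Thus every formula satisfiable in
$\F$ is satisfiable in a grid of frames for $\Lin$ and $\Sf$.
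\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
The first claim is Lemma~\ref{lem:unsat}. For the second, $\F$ is a frame for
$\Lin\times L_2$ by Lemma~\ref{lem:linframe} and monotonicity. Take a frame $\G$
for $L_3$ with a point $c_0$ that has infinitely many successors, and a
surjection $\nu$ from these successors onto $\mathbb{Z}$. In $\F\times\G$, make
$p$ true at $(x,c)$ iff $x=1$, and $q$ true at $(x,c)$ iff $c$ is a successor of
$c_0$ and $x=\nu(c)$. Then $\varphi$ holds at $(b_0,c_0)$. The first conjunct is
witnessed by $(0,c_0)$. The second holds because $R(b_0)=\mathbb{Z}$ and $\nu$ is
onto. The third holds because $b_0<\nu(c)-1<\nu(c)$.
\end{proof}

\section{Iterated Products of Logics between K and S5}\label{sec:four}

The main result of this section is somewhat more general than
Theorem~\ref{thm:2}.

\begin{theorem}\label{thm:four}
Let $M$ be a Kripke complete logic with $\K^3\subseteq M\subseteq\Sf^3$, and let
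$L$ have a frame that is not image-finite. Then $M\times L$ is $\Pi^1_1$-hard and
does not include $\K^4$.
\end{theorem}

Let $E(a,b,\bar z)$ be an equation between two polynomials with coefficients in
$\mathbb{N}$. An \emph{infinite chain} for $E$ is a sequence $a_0,a_1,\dots$ of
natural numbers such that each $E(a_j,a_{j+1},\bar z)$ has a solution in
$\mathbb{N}$. The problem whether a recursively enumerable binary relation has an
infinite chain is $\Sigma^1_1$-complete~\cite[Chapter~16]{Rogers}. Recursively
enumerable relations are Diophantine, uniformly in their indices~\cite{Davis}.
Hence the set of equations without an infinite chain is $\Pi^1_1$-hard. We reduce
it to $M\times L$, passing through first-order sentences about graphs.

\medskip

The first step uses odd cycles as the source of finiteness. All our first-order
signatures contain a binary predicate $A$ for adjacency. The \emph{chromatic
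number} of a structure is that of the graph given by $A$.

\begin{lemma}\label{lem:graphs}
Given $E$, one can compute a first-order sentence $\theta$, all of whose models
are infinite and have $A$ symmetric and irreflexive, such that
\begin{itemize}
\item if $E$ has an infinite chain, then $\theta$ has a countable model of
infinite chromatic number;
\item otherwise, every model of $\theta$ has finite chromatic number.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathrm{PA}^-$ be the finite theory of non-negative parts of discretely
ordered rings. Each of its models has $\mathbb{N}$, with its usual operations, as
an initial segment~\cite[Chapter~2]{Kaye}. Take unary function symbols $\seq$,
$\bnd$, $\lev$, $g$ and a ternary predicate $\Walk$. Let $\theta$ be the
conjunction of $\mathrm{PA}^-$ and the universal closures of the following:
\begin{enumerate}
\item[(a)] $j\le j'\to\bnd(j)\le\bnd(j')$;
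\item[(b)] $E(\seq(j),\seq(j+1),\bar z)$ holds for some $\bar z$ such that
$\seq(j)$, $\seq(j+1)$ and all entries of $\bar z$ are at most $\bnd(j)$;
\item[(c)] $g(v)\le\lev(v)$, and
$A(v,v')\to A(v',v)\land\lev(v)=\lev(v')\land g(v)\ne g(v')$;
\item[(d)] $\Walk(v,v,0)$, and $\Walk(v,v',t)\land A(v',v'')\to\Walk(v,v'',t+1)$;
\item[(e)] $t\le\bnd(\lev(v))\to\neg\Walk(v,v,2t+1)$.
\end{enumerate}

Suppose $E$ has an infinite chain. Interpret $\seq$ on $\mathbb{N}$ by this chain
and choose $\bnd$ so that (a) and (b) hold. By a theorem of
Erd\H{o}s~\cite{Erdos}, there are finite graphs whose girth and chromatic number
both exceed any given bound. Deleting a vertex lowers the chromatic number by at
most one. So, for each $j$, there is a finite graph $\Gamma_j$ of chromatic
number exactly $j+1$ with no cycle of length at most $2\bnd(j)+1$. Identify the
disjoint union of the $\Gamma_j$ with $\mathbb{N}$. On $\Gamma_j$, let $\lev$ be
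$j$ and let $g$ be a proper colouring by $0,\dots,j$. Let $\Walk(v,v',t)$ say that
there is a walk of length $t$ from $v$ to $v'$. An odd closed walk contains an odd
cycle, so (e) holds. This model has infinite chromatic number.

Now suppose $E$ has no infinite chain, and take a model of $\theta$. By (b), the
value $\bnd(j_0)$ is non-standard for some $j_0\in\mathbb{N}$. By (c), no edge
joins different levels, and $g$ properly colours the vertices of level below
$j_0$ with finitely many colours. If $\lev(v)\ge j_0$, then $\bnd(\lev(v))$
exceeds every natural number, by (a). By (d) and (e), such a vertex $v$ lies on
no closed walk of odd length. So the remaining vertices form a bipartite graph,
and the chromatic number is finite.
\end{proof}

Next we bring $\theta$ into a form that fits the modal language. A sentence is
\emph{simple} if it has the form $\forall u\forall v\,\beta$, where $\beta$ is a
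Boolean combination of formulas $\exists w\,\gamma$, and each $\gamma$ is a
Boolean combination of atoms $Q(u,w)$ and $Q(v,w)$. Here $Q$ may be a binary
predicate or equality. The following lemma is a variant of the classical
reduction to three variables~\cite{TG}.

\begin{lemma}\label{lem:simple}
Given a first-order sentence $\theta$, one can compute a finite set $\Theta$ of
simple sentences with the following properties. Every countable model of $\theta$
gives a countable model of $\Theta$, and every model of $\Theta$ gives a model of
$\theta$. In both cases the graph of the model of $\Theta$ is that of the model of
$\theta$ together with some isolated vertices.
\end{lemma}

\begin{proof}
We may assume that $\theta$ is relational, is built with $\neg,\land,\exists$ from
the variables $y_1,\dots,y_m$, and has $A(y_1,y_2)$ as a subformula. Extend a
model of $\theta$ by adding its $m$-tuples as new elements. Take a unary
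predicate for being a tuple, binary predicates $\pi_1,\dots,\pi_m$ for the
projections, and, for each subformula $\chi$, a unary predicate $P_\chi$ true of
the tuples satisfying $\chi$. Let $s,t$ range over tuples and $a$ over
non-tuples, and write $s_i=t_j$ for $\exists a\,(\pi_i(s,a)\land\pi_j(t,a))$. The
following statements hold in the extension and need only three variables.
\begin{itemize}
\item There is a tuple. Each tuple has exactly one $\pi_i$-successor, which is a
non-tuple.
\item For all $s$ and $a$, there is $t$ with $\pi_i(t,a)$ and $t_j=s_j$ for all
$j\ne i$.
\item For atomic subformulas $\chi=Q(y_{i_1},\dots,y_{i_k})$ and
$\chi'=Q(y_{j_1},\dots,y_{j_k})$: if $s_{i_l}=t_{j_l}$ for all $l$, then
$P_\chi(s)\leftrightarrow P_{\chi'}(t)$. Also
$P_{y_i=y_j}(s)\leftrightarrow s_i=s_j$.
\item The $P_\chi$ respect $\neg$ and $\land$, every tuple satisfies $P_\theta$,
and $P_{\exists y_i\chi}(s)\leftrightarrow
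\exists t\,(P_\chi(t)\land\bigwedge_{j\ne i}t_j=s_j)$.
\item $A(u,v)\leftrightarrow
\exists s\,(\pi_1(s,u)\land\pi_2(s,v)\land P_{A(y_1,y_2)}(s))$, for all $u,v$.
\end{itemize}
Conversely, in any model of these statements, every sequence of $m$ non-tuples is
the sequence of projections of some tuple. The third item lets us read off
relations on the non-tuples from the $P_\chi$ with $\chi$ atomic. By induction,
$P_\chi(s)$ holds iff the projections of $s$ satisfy $\chi$. So the non-tuples
form a model of $\theta$, and the last item gives the claim about the graph.

To make the statements simple, read a unary atom $P(u)$ as $P(u,u)$. Working from
the inside out, abbreviate each quantified subformula by a fresh binary
predicate. After renaming variables, this leaves sentences
$\forall u\forall v\,\delta$ and
$\forall u\forall v\,(Q(u,v)\leftrightarrow\exists w\,\delta)$ with $\delta$
quantifier-free. For each $Q$, add predicates $Q'$ and $Q''$ defined by
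$Q'(u,v)\leftrightarrow Q(v,u)$ and $Q''(u,v)\leftrightarrow Q(v,v)$. With their
help, every atom containing $w$ can be given first argument $u$ or $v$ and second
argument $w$. Move the atoms without $w$ out of the scope of $\exists w$ by a
case distinction. Finally, replace each such atom $Q(x,x')$, where
$x,x'\in\{u,v\}$, with $\exists w\,(Q(x,w)\land x'=w)$.
\end{proof}

From now on, $\Theta$ is the set obtained from $E$ by Lemmas~\ref{lem:graphs}
and~\ref{lem:simple}. We add to it, for each of its predicates $Q$, the valid
simple sentence
\begin{equation}\label{eq:cong}
\forall u\forall v\,\neg\bigl(\exists w\,(Q(u,w)\land v=w)\ \land\
\exists w\,(\neg Q(u,w)\land v=w)\bigr).
\end{equation}

We turn to the frames. They are a three-dimensional form of the atom structures
in~\cite{HH02}. Throughout, $(i,j,k)$ ranges over the permutations of $(1,2,3)$.

\begin{definition}\label{def:frame}
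Let $\Gamma$ be a graph. The \emph{labels} are the pairs $(d,h)$, with $d$ a
vertex and $h\in\{1,2,3\}$, and one further label $\iota$. The label $a=(d,h)$ has
\emph{vertex} $|a|=d$ and \emph{tag} $h$. The label $\iota$ has tag $0$, and
$|\iota|$ is an arbitrary fixed vertex. A triple $p=(p_1,p_2,p_3)$ of labels is
\emph{consistent} if
\begin{itemize}
\item $p_i=\iota$ implies $p_j=p_k$, and
\item if all three labels have the same non-zero tag, then $|p_i|$ and $|p_j|$
are adjacent for some $i\ne j$.
\end{itemize}
The points of the $3$-frame $\F_\Gamma$ are the consistent triples, and $pR_ip'$
iff $p_i=p'_i$.
\end{definition}

A point should be pictured as a triangle, with $p_i$ labelling the side opposite
the $i$th corner. The relation $R_i$ moves that corner, and $\iota$ marks a side
whose two ends coincide. The next lemma is a modal version of a result
of~\cite{HH02}. In its last step we multiply points until every type is available
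on every line, much as in the homogeneous models of~\cite{KSW}.

\begin{lemma}\label{lem:monk}
If $\Gamma$ has infinite chromatic number, then $\F_\Gamma$ is a frame for
$\Sf^3$.
\end{lemma}

\begin{proof}
Fix a model on $\F_\Gamma$ and a formula $\psi$ satisfied in it. For a label $a$,
let $\Tp_i(a)=\{\tp(p)\mid p_i=a\}$. Call two labels equivalent if they have the
same tag and the same sets $\Tp_1,\Tp_2,\Tp_3$. There are finitely many classes,
and $I=\{\iota\}$ is one of them. For each $h\in\{1,2,3\}$, the classes of tag $h$
partition the vertices of $\Gamma$ into finitely many parts. So one of them, $H_h$,
contains two labels with adjacent vertices.

Call a triple of classes consistent if it has a consistent triple of
representatives. This does not depend on the order of the entries, and:
\begin{enumerate}
\item[(i)] $(I,B,C)$ is consistent iff $B=C$;
\item[(ii)] a triple of classes with non-zero tags that are not all equal is
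consistent;
\item[(iii)] $(B,H_h,H_h)$ is consistent for every class $B\ne I$.
\end{enumerate}
A \emph{network} is a set $V$ with a symmetric map $\lambda$ from $V^2$ to classes
such that $\lambda(v,v')=I$ iff $v=v'$, and all triples
\[
\tau(v_1,v_2,v_3)=\bigl(\lambda(v_2,v_3),\lambda(v_1,v_3),\lambda(v_1,v_2)\bigr)
\]
are consistent. A \emph{defect} is a tuple $(v,v',B,C)$ such that
$(\lambda(v,v'),B,C)$ is consistent but no $z$ has $\lambda(v,z)=B$ and
$\lambda(v',z)=C$. In a defect we have $B,C\ne I$, since otherwise $v$ or $v'$
would serve as $z$, by (i). Also $B=C$ if $v=v'$.

To repair a defect, choose $h\in\{1,2,3\}$ different from the tags of $B$ and $C$.
Add a new element $z$ with $\lambda(v,z)=B$, $\lambda(v',z)=C$, and
$\lambda(y,z)=H_h$ for all other old elements $y$. The triangle on $z,v,v'$ is
consistent by assumption. Those on $z,v,y$ and on $z,v',y$ are consistent by
(ii), those on $z,y,y'$ by (iii), and those with a repeated element by (i).
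Starting from a single element and repairing each defect in turn, we obtain a
countable network $(V,\lambda)$ without defects. Every consistent triple of
classes occurs in it: use (i) to find one side, and then add the opposite corner.

For a consistent triple $\tau$ of classes, let
$S(\tau)=\{\tp(p)\mid p_i\in\tau_i\text{ for }i=1,2,3\}$. Let $N$ be the number of
types, and fix surjections $f_\tau\colon\mathbb{Z}_N\to S(\tau)$. Consider the
grid $(V\times\mathbb{Z}_N,\nabla)^3$. To its point
$\xi=((v_1,n_1),(v_2,n_2),(v_3,n_3))$ assign the type
\[
t(\xi)=f_\tau(n_1+n_2+n_3),\qquad\text{where }\tau=\tau(v_1,v_2,v_3).
\]
Choose $p$ with $t(\xi)=\tp(p)$ and $p_i\in\tau_i$ for all $i$. As there are no
defects, the types assigned to the $i$th line through $\xi$ form the set
\[
\bigcup\{S(\tau')\mid\tau'\text{ consistent},\ \tau'_i=\tau_i\}
\ =\ \bigcup_{a\in\tau_i}\Tp_i(a)\ =\ \Tp_i(p_i).
\]
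This is the set of types of the $R_i$-successors of $p$. Make a variable true at
$\xi$ iff it belongs to $t(\xi)$. By induction, a subformula of $\psi$ is true at
$\xi$ iff it belongs to $t(\xi)$. Every type is assigned to some $\xi$, so $\psi$
is satisfied in this grid.
\end{proof}

We can now write down the $4$-modal formula. For each predicate $Q$ of $\Theta$,
including equality, take variables $Q_1,Q_2,Q_3$. Those for equality are written
$\nm_1,\nm_2,\nm_3$. Take also variables $\tg_i^h$ for $h\in\{0,1,2,3\}$. The
intended meaning of $Q_i$ at $(p,c)$ is $Q(|p_i|,c)$, so that $\nm_i$ says that $c$
names the $i$th side of $p$. For a simple sentence $\forall u\forall v\,\beta$, let
$\beta^*$ result from $\beta$ by replacing $\exists w$ with $\D_4$, $Q(u,w)$ with
$Q_1$, and $Q(v,w)$ with $Q_2$. Write $\boxdot$ for $\Box_1\Box_2\Box_3$. Let
$\varphi_E$ be the conjunction of the following, for all $Q$, $h$ and $(i,j,k)$:
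\begin{align}
&\D_1\D_2\D_3\D_4\top\ \land\ \boxdot\D_4\nm_i\ \land\
 \boxdot(\text{exactly one of }\tg_i^0,\dots,\tg_i^3),\label{a:exist}\\
&\Box_4\Box_j\Box_k(\D_iQ_i\to\Box_iQ_i)\ \land\
 \Box_j\Box_k(\D_i\tg_i^h\to\Box_i\tg_i^h),\label{a:indep}\\
&\boxdot\bigl(\D_4(\nm_i\land\nm_j)\to\Box_4(Q_i\leftrightarrow Q_j)\bigr),
 \label{a:agree}\\
&\Box_4\Box_i\Box_j\D_k(\nm_i\land\nm_j),\label{a:link}\\
&\boxdot\beta^*,\qquad\text{for }\forall u\forall v\,\beta\in\Theta,
 \label{a:theta}\\
&\Box_j\D_k\D_i\tg_i^0,\label{a:twin}\\
&\boxdot\bigl(\tg_i^0\to\D_4(\nm_j\land\nm_k)\land
 (\tg_j^h\leftrightarrow\tg_k^h)\bigr),\label{a:ident}\\
&\boxdot\bigl(\tg_1^h\land\tg_2^h\land\tg_3^h\to
 \textstyle\bigvee_{l\ne l'}\D_4(A_l\land\nm_{l'})\bigr),\qquad\text{for }h\ne0.
 \label{a:mono}
\end{align}

\begin{lemma}\label{lem:complete}
If $E$ has an infinite chain and the unimodal frame $\G$ is not image-finite, then
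$\varphi_E$ is satisfiable in $\F\times\G$ for some frame $\F$ for $\Sf^3$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:graphs} and~\ref{lem:simple}, $\Theta$ has a countable model
$\mathfrak{A}$ whose graph $\Gamma$ has infinite chromatic number. Take
$\F=\F_\Gamma$, which is a frame for $\Sf^3$ by Lemma~\ref{lem:monk}. Let $c_0$
have infinitely many successors in $\G$, and let $\nu$ map them onto the domain of
$\mathfrak{A}$. Make $Q_i$ true at $(p,c)$ iff $c$ is a successor of $c_0$ and
$\mathfrak{A}\models Q(|p_i|,\nu(c))$. Make $\tg_i^h$ true at $(p,c)$ iff $p_i$ has
tag $h$.

We check that $\varphi_E$ holds at every $(p,c_0)$.
Formulas~\eqref{a:exist}--\eqref{a:agree} are immediate, \eqref{a:theta} holds
because $\mathfrak{A}\models\Theta$, and \eqref{a:ident} and~\eqref{a:mono} follow
from consistency. For~\eqref{a:link}, we must extend any label $a$ to a consistent
triple whose other two labels have a given vertex $d$. Use $(d,1)$ twice if
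$a=\iota$, and $(d,1),(d,2)$ otherwise. For~\eqref{a:twin}, extend any label $a$ by
$\iota$ and $a$.
\end{proof}

In the converse direction the first factor is an arbitrary frame for $\K^3$, and
we know little about its shape. However, any finite number of names can be
transferred to a grid, and this turns out to be enough.

\begin{lemma}\label{lem:sound}
If $\varphi_E$ is satisfiable in $\F\times\G$, where $\F$ is a frame for $\K^3$ and
$\G$ is any unimodal frame, then $E$ has an infinite chain.
\end{lemma}

\begin{proof}
Let $\varphi_E$ hold at $(r,c_0)$. Let $D$ be the set of successors of $c_0$ in
$\G$, and let $U$ be the set of points of $\F$ reached from $r$ by an $R_1$-step,
an $R_2$-step and an $R_3$-step, in this order. Both are non-empty,
by~\eqref{a:exist}. For $c\in D$, introduce a variable $Q_i[c]$ and make it true at
a point $p$ of $\F$ iff $Q_i$ is true at $(p,c)$. Make $\tg_i^h$ true at $p$ iff it
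is true at $(p,c_0)$. A \emph{side} is a pair $(p,i)$ with $p\in U$, and $c$
\emph{names} it if $\nm_i[c]$ holds at $p$. Since $\F$ validates $\K^3$, we have:
\begin{quote}
$(\ast)$\quad every $3$-modal formula true at $r$ in a model on $\F$ is satisfiable
in a grid.
\end{quote}

When reasoning in a grid at a point $(r_1,r_2,r_3)$, we write $X_i$ for the set of
successors of $r_i$. In the formulas used below, each occurrence of a variable
lies under exactly one modal operator of each kind. They can therefore be read as
first-order statements about $X_1\times X_2\times X_3$; cf.~\cite{HHK}. An
\emph{edge} is a pair of elements from different $X_i$. The formula
$\Box_j\Box_k(\D_iP\to\Box_iP)$ says that $P$ depends only on the edge between
$X_j$ and $X_k$. By~\eqref{a:indep}, it holds at $r$ when $P$ is $Q_i[c]$ or
$\tg_i^h$.

\medskip\noindent
\emph{Claim 1.} Let $c,c'\in D$.
\begin{enumerate}
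\item[(i)] For some $p\in U$, $c$ names $(p,1)$ and $c'$ names $(p,2)$.
\item[(ii)] For each $Q$, the truth value of $Q_i[c']$ at $p$ is the same for all
sides $(p,i)$ named by $c$.
\end{enumerate}

Both statements are expressed by $3$-modal formulas at $r$. By $(\ast)$, it
suffices to derive them in a grid from $\D_1\D_2\D_3\top$ and the instances
of~\eqref{a:indep}--\eqref{a:link} for $c$ and $c'$. The instance of~\eqref{a:agree}
that we need is
$\boxdot(\nm_i[c]\land\nm_j[c]\to(Q_i[c']\leftrightarrow Q_j[c']))$.

By~\eqref{a:link}, every element of $X_i$ is joined to each of the other two sets
by an edge named $c$, and likewise for $c'$. For (i), take any $x_3\in X_3$, an
edge $(x_2,x_3)$ named $c$, and an edge $(x_1,x_3)$ named $c'$.

For (ii), call the truth value of $Q_i[c']$ on an edge named $c$ its
\emph{value}. Two such edges that lead from an element $x$ to different sets lie
in a common triangle, so they have the same value. Edges named $c$ lead from $x$
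to both sets, so all of them have the same value, say $\mathit{val}(x)$. Given
$x_i\in X_i$ and $x_j\in X_j$, formula~\eqref{a:link} provides an $x_k$ joined to
both by edges named $c$. Hence
$\mathit{val}(x_i)=\mathit{val}(x_k)=\mathit{val}(x_j)$, and $\mathit{val}$ is
constant. This proves Claim~1.

\medskip

Define $Q(c,c')$ to be the truth value given by Claim~1(ii). For the equality
symbol we obtain a relation $\approx$, and $c\approx c'$ iff $c$ and $c'$ name a
common side. For $p$ as in Claim~1(i) and any $e\in D$, the variable $Q_1$ holds at
$(p,e)$ iff $Q(c,e)$, and $Q_2$ holds at $(p,e)$ iff $Q(c',e)$. So,
by~\eqref{a:theta}, the resulting structure on $D$ satisfies $\Theta$ when equality
is read as $\approx$.

The relation $\approx$ is reflexive and symmetric. By Claim~1(ii), $c\approx c'$
implies $Q(c,e)\leftrightarrow Q(c',e)$ for all $Q$ and $e$. In particular,
$\approx$ is transitive. By~\eqref{eq:cong}, it also respects second arguments.
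The quotient $\mathfrak{A}$ is therefore a model of $\Theta$ with true equality. It
is infinite, by Lemmas~\ref{lem:graphs} and~\ref{lem:simple}, and by the same
lemmas it remains to prove the following.

\medskip\noindent
\emph{Claim 2.} $\mathfrak{A}$ has infinite chromatic number.

\medskip

Suppose instead that $f\colon D\to\{1,\dots,m\}$ is constant on $\approx$-classes
and that $A(c,c')$ implies $f(c)\ne f(c')$. By Ramsey's theorem, choose $n$ such
that every colouring of the pairs from an $n$-element set with $3m$ colours has a
monochromatic triple. Fix pairwise inequivalent $c_1,\dots,c_n\in D$. Make a new
variable $\col_i^l$ true at a point of $\F$ iff $\nm_i[c]$ is true there for some
$c$ with $f(c)=l$. We then say that the side has \emph{colour} $l$. The formula
$\Box_j\Box_k(\D_i\col_i^l\to\Box_i\col_i^l)$ holds at $r$, because the
corresponding formula holds for each $\nm_i[c]$. Moreover, at every $p\in U$:
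\begin{enumerate}
\item[(a)] each side has exactly one tag, exactly one colour, and at most one of
the names $c_1,\dots,c_n$;
\item[(b)] if one side has tag $0$, then the other two have the same tag, the same
colour, and the same names among $c_1,\dots,c_n$;
\item[(c)] the three sides do not all have the same non-zero tag and the same
colour.
\end{enumerate}
Here (a) follows from~\eqref{a:exist}, as any two names of a side are equivalent.
Item (b) follows from~\eqref{a:ident} and~\eqref{a:agree}. For (c), if the three
sides have the same non-zero tag, then by~\eqref{a:mono} two of them have names $c$
and $c'$ with $A(c,c')$, and so have different colours.

These facts involve only finitely many variables. By $(\ast)$, they hold in some
grid, together with $\D_1\D_2\D_3\top$, \eqref{a:twin}, the instances
of~\eqref{a:link} for $c_1,\dots,c_n$, and the formulas saying that tags, colours
and these names are properties of edges.

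Fix $z\in X_3$. For $s=1,\dots,n$, use~\eqref{a:link} to choose $x_s\in X_1$ such
that $(x_s,z)$ is named $c_s$. Use~\eqref{a:twin} to choose $y_s\in X_2$ and
$z_s\in X_3$ such that $(x_s,y_s)$ and $(x_s,z_s)$ have tag $0$. By (b), so does
$(y_s,z_s)$. Applying (b) to the triangles $(x_s,y_t,z_t)$ and $(x_s,y_s,z_t)$ shows
that the edges
\begin{equation}\label{eq:three}
(x_s,y_t),\qquad(x_s,z_t),\qquad(y_s,z_t)
\end{equation}
have the same tag and colour. For $s\ne t$, this tag is not $0$. Otherwise (b),
applied to $(x_s,y_t,z)$ and $(x_t,y_t,z)$, would show that $(y_t,z)$ is named by
both $c_s$ and $c_t$, contrary to (a).

Assign to each pair $s<t$ the tag and colour of the edges~\eqref{eq:three}. By the
choice of $n$, there is a monochromatic triple $s<t<u$. The three sides of
$(x_s,y_t,z_u)$ then have the same non-zero tag and the same colour. This
contradicts (c), and the proof is complete.
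\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Every frame for $M$ is a frame for $\K^3$, and every frame for $\Sf^3$ is a frame
for $M$. By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, we have
$\neg\varphi_E\in M\times L$ iff $E$ has no infinite chain. As $\varphi_E$ is
computable from $E$, the logic $M\times L$ is $\Pi^1_1$-hard.

Suppose $\K^4\subseteq M\times L$. If $E$ has an infinite chain, then
$\neg\varphi_E\notin\K^4$. If it has none, then $\neg\varphi_E\in\K^4$ by
Lemma~\ref{lem:sound}, since three-dimensional grids are frames for $\K^3$. So
$\K^4$ is $\Pi^1_1$-hard, contrary to Lemma~\ref{lem:horn}.
\end{proof}

Theorem~\ref{thm:2} follows by taking $M=(L_1\times L_2)\times L_3$ and $L=L_4$.
Indeed, Lemma~\ref{lem:horn} and monotonicity give
$\K^3\subseteq M\subseteq\Sf^3$ and
$\K^4\subseteq(L_1\times L_2)\times(L_3\times L_4)$. The claim on recursive
enumerability is part of Lemma~\ref{lem:horn}.

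\section{Products with an Image-Finite Factor}\label{sec:finite}

We conclude with Theorem~\ref{thm:3}, adding that a single instance of the
equation already decides all the others. The positive direction extends the
treatment of tabular factors in~\cite{GSS}.

\begin{theorem}
The following are equivalent for every Kripke complete unimodal logic $L$:
\begin{description}
\item[(F1)] all frames for $L$ are image-finite;
\item[(F2)] $(L_1\times\dots\times L_n)\times L=L_1\times\dots\times L_n\times L$
for all $L_1,\dots,L_n$;
\item[(F3)] $(\Lin\times\Sf)\times L=\Lin\times\Sf\times L$;
\item[(F4)] $\K^3\times L=\K\times\K\times\K\times L$.
\end{description}
\end{theorem}

\begin{proof}
$\textbf{(F1)}\Rightarrow\textbf{(F2)}$ Let $\varphi$ be satisfied at $(x,c)$ in
$\F\times\G$, where $\F$ is a frame for $L_1\times\dots\times L_n$ and $\G=(V,S)$
is a frame for $L$. For $v\in V$, translate $(n+1)$-modal formulas $\psi$ into
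$n$-modal formulas $\psi^v$. Send each variable $p$ to a fresh variable $p^v$, let
the translation commute with the Booleans and $\D_1,\dots,\D_n$, and put
\[
(\D_{n+1}\psi)^v\ =\ \bigvee\nolimits_{v'\in S(v)}\psi^{v'}.
\]
The disjunction is finite by \textbf{(F1)}. For any $n$-frame $\F'$, valuations on
$\F'\times\G$ correspond to valuations of the $p^v$ on $\F'$, and $\psi$ holds at
$(x',v)$ iff $\psi^v$ holds at $x'$. Thus $\varphi^c$ is satisfiable in $\F$, and
hence in a grid $\F_1\times\dots\times\F_n$ of frames for $L_1,\dots,L_n$. So
$\varphi$ is satisfiable in $\F_1\times\dots\times\F_n\times\G$. The other
inclusion always holds.

Conditions \textbf{(F3)} and \textbf{(F4)} are instances of \textbf{(F2)}. Suppose
\textbf{(F1)} fails. Then \textbf{(F3)} fails by Theorem~\ref{thm:linear}, since
$\Lin\times(\Sf\times L)\subseteq\Lin\times\Sf\times L$. Also \textbf{(F4)} fails
by Theorem~\ref{thm:four}, since $\K^4\subseteq\K\times\K\times\K\times L$.
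\end{proof}

\section{Discussion}

The product of modal logics depends on the bracketing, and for $\K$ and $\Sf$ this
first happens with four factors. Our results suggest several further questions.
\begin{itemize}
\item We have given only a lower bound for $\K^3\times\K$ and $\Sf^3\times\Sf$.
Being a frame for $\Sf^3$ is itself a second-order condition, and we do not know
whether these logics are in $\Pi^1_1$.
\item Is $(\Lin\times\Sf)\times\Sf$ recursively enumerable? Section~\ref{sec:linear}
uses names, but finds no source of finiteness in the frames for $\Lin\times\Sf$.
\item Theorem~\ref{thm:linear} relies on irreflexive points. Does it have an
analogue for $\mathbf{S4.3}$? More generally, which pairs $L_1,L_2$ satisfy
$(L_1\times L_2)\times L=L_1\times L_2\times L$ for all $L$?
\item By symmetry, $\Sf\times\Sf^3$ is also $\Pi^1_1$-hard. We have not compared it
with $\Sf^3\times\Sf$, and it would be interesting to know how many different
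logics arise from the bracketings of $n$ copies of $\Sf$.
\end{itemize}

\end{document}
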